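# Non-local Pauli webs for local $|Y\rangle$ state initialisation in logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fold-transversal gates initialise the logical $|Y\rangle$ state of a distance-$d$ surface code in constant depth, but they need long-range interactions. The known nearest-neighbour circuits with fault distance $d$ take order $d$ rounds. We give a nearest-neighbour circuit of depth $O(\log d)$, with a bounded number of qubits per site, whose fault distance is exactly $d$. In constant depth it has fault distance $\Omega(d/\log d)$. A variant of depth $O(\log^2 d)$ has a noise threshold and fails with probability $e^{-\Omega(d)}$. These circuits rely on Pauli webs that span the whole patch. We prove that this is necessary: with detectors of bounded diameter, linear fault distance requires depth $\Omega(d)$.

## 1 Introduction

A surface code patch reaches its logical $|0\rangle$ or $|+\rangle$ state in constant depth. One prepares every data qubit in that state and starts measuring stabilisers [1]. The state $|Y\rangle=S|+\rangle$ is harder to reach, and the existing schemes each give up protection, locality or speed.

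1. State injection [2–4] is local and fast, but its fault distance does not grow with $d$.
2. The fold-transversal $S$ gates of Moussa [5] and of Chen, Chen, Lu and Pan (CCLP) [6] take constant depth, using gates of range $\Theta(d)$. Wan and Zhong [7] verified the CCLP initialisation at $d=5$ by drawing the Pauli web of its logical $X\to Y$ correlator.
3. Gidney's inplace scheme [8] is local and has full fault distance, and takes $\lfloor d/2\rfloor+2$ rounds. Recent constructions give an $S$ gate in volume $2d\times d\times d$ [9] and a spatial $Y$-basis block in volume $d\times d\times d$ [10].

To our knowledge, no local circuit of depth $o(d)$ was known to initialise $|Y\rangle$ with fault distance $\Omega(d)$. The closest result in spirit is by Harley and König [11]. They use concatenated codes and global decoding to generate distant Bell pairs of constant fidelity with a planar circuit of constant depth.

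Our main results are the following. The terms are defined in section 2.

**Theorem 1.** *Let $d\ge2$, $M\ge1$ and $\Lambda=\lceil\log_2(2(300d)^2)\rceil$. There is a local circuit of depth $O(M)$ that initialises $|Y\rangle$ on the $d\times d$ rotated surface code. Its fault distance is exactly $d$ if $M\ge\Lambda$, and at least $dM/(4\Lambda)$ otherwise.*

**Theorem 2.** *There are constants $p_0,\gamma>0$ such that, for all large $d$, a local circuit of depth $O(\log^2d)$ initialises $|Y\rangle$ on the distance-$d$ unrotated surface code with failure probability at most $(p/p_0)^{\gamma d}$ under local stochastic noise of strength $p<p_0$. Depth $O(\log d)$ suffices for failure probability $(p/p_0)^{\gamma d/\log d}$.*

**Theorem 3.** *Suppose a local circuit of depth $T$, with at most $q$ qubits per site, initialises $|Y\rangle$ on the rotated surface code. Suppose the detectors used to decode it are generated by webs that each fit above a box of $R\times R$ sites. Then its fault distance is at most $q(T+1)(20R+2)^2$.*

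Thus order $d$ rounds are optimal for local detectors, and non-local detectors reduce the depth exponentially.

The idea is to leave the code flat and to apply Moussa's fold to an ancilla sheet of cat states. A second, crossing sheet detects the hook errors of the first, and the first detects those of the second. We borrow repeated cat state verification from Shor [12]. The coupling of the ancilla to the data is a homomorphic gate in the sense of [13]. Checking many ancillas against a classical code is also the principle of ancilla distillation [14].

## 2 Review on Pauli webs and fault distance

**Local circuits.** Qubits sit on the sites of a square grid, with a bounded number per site. Data qubit $(i,j)$ stays at site $(i,j)$. A *local circuit* consists of single-qubit Pauli preparations and measurements, and of one- and two-qubit Clifford gates within a site or between neighbouring sites.

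A *fault* is an arbitrary Pauli error following one operation or idle step, or a flipped outcome. Noise is *local stochastic* of strength $p$ if any $m$ given locations are all faulty with probability at most $p^m$.

**Pauli webs** [15,16]. As is usual when assessing an initialisation, we follow the circuit with a noiseless measurement of all stabilisers and of $Y_L$. A *web* gives each qubit a Pauli label at each time, subject to three rules:

- Gates conjugate the labels.
- At a preparation or measurement, the label is the identity or the Pauli being prepared or measured.
- The final label on the data is a stabiliser, or $Y_L$ times a stabiliser.

Webs of the first kind are *detectors*, and those of the second kind are *$Y$ correlators*. Each web fixes a parity of outcomes in the noiseless circuit. A Pauli error flips that parity if it anticommutes with the label. Fixed signs can be absorbed in the Pauli frame, so we omit them.

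The circuit *initialises $|Y\rangle$* if it has a $Y$ correlator. Its *fault distance* is the least number of faults that flip this correlator and no detector. It *fails* if the decoder, given the detector values, predicts $Y_L$ wrongly.

**The rotated code.** We orient the patch so that $X$ on any row is a logical $X$, and $Z$ on any column is a logical $Z$. With the standard gate order [17], one fault in a round of stabiliser measurement leaves an $X$ error within one column and a $Z$ error within one row, up to stabilisers.

All vectors and matrices below are over $\mathbb F_2$. We write $|c|$ for Hamming weight and $[n]=\{1,\dots,n\}$.

## 3 Fold-transversal $S$ gate on an ancilla sheet

### 3.1 The circuit

Set $K=300$, $N=Kd$ and $n=2N$. For $b\in[N]$ write $\bar b=n+1-b$.

There are two *sheets* of ancillas, $A(a,x)$ and $B(a,x)$, with $a\in[N]$ and $x\in[n]$. We call $x$ the *position*. A *wire* of $A$ has fixed $a$, and a *wire* of $B$ has fixed $x$. Consecutive qubits on a wire form a *link*, and each link has a helper qubit.

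Both sheets are laid out by the map
$$
(a,x)\mapsto(x,a)\quad(x\le N),\qquad (a,\bar b)\mapsto(\max(a,b),\min(a,b)),
$$
where the point $(x,a)$ belongs to site $(\lceil x/K\rceil,\lceil a/K\rceil)$. The first half of each sheet lies flat over the patch. The second half is turned back and folded along the diagonal. The map is at most three-to-one and sends neighbours to equal or neighbouring points. It sends $(a,\bar b)$ and $(b,\bar a)$ to the same point.

Let $G$ be the $N\times n$ matrix of Lemma 4 below. The circuit is as follows.

1. Prepare both sheets in $|+\rangle$. Measure $ZZ$ on every link for $M$ rounds, using two CNOTs onto the helper each time.
2. Apply CZ between $A(a,x)$ and $B(a,x)$ whenever $G_{ax}=1$.
3. Apply CZ between $A(a,\bar b)$ and $A(b,\bar a)$ for all $a<b$, and apply $S$ to each $A(a,\bar a)$.
4. Prepare the data in $|+\rangle$. Apply CZ between $A(a,Ki)$ and data qubit $(i,\lceil a/K\rceil)$ for all $a$ and $i$. Each data qubit receives its $K$ gates in order of increasing $a$.
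5. Measure both sheets in the $X$ basis.
6. Run one standard round of stabiliser measurement on the data.

This circuit is local and has depth $4M+O(1)$.

A link outcome that is wrong in every round causes a long hook error. Such a hook costs $M$ faults, and its location carries about $\Lambda$ bits of information. The matrix $G$ supplies $\Theta(N)$ redundant parities with which to detect hooks. This count suggests $M\approx\Lambda$, and the next lemma makes it precise.

### 3.2 The coupling matrix

Let $v(1),\dots,v(n)$ be vectors in $\mathbb F_2^N$. A *wall* is a pair $(a,x)$ with $v_a(x)\ne v_a(x+1)$. The *readout* of $v$ is the bit string $s_x=(v(x)^{\mathsf T}G)_x$. A *step* is an $x$ with $s_x\ne s_{x+1}$.

**Lemma 4.** *Let $N\ge300$, $n=2N$ and $\Lambda=\lceil\log_2Nn\rceil$. There is an $N\times n$ matrix $G$ with the following property. Suppose $v$ has $h\le N/(100\Lambda)$ walls and its readout has at most $N/10$ steps. Then there is a vector $v^*$ with $v^{*\mathsf T}G=0$ such that every maximal interval $I$ on which $v(x)\ne v^*$ satisfies*
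$$
h_I\ge1,\qquad |I|\le10\,(e_I+\Lambda h_I).\tag{1}
$$
*Here $e_I$ counts the steps inside $I$, and $h_I$ counts the walls inside $I$ or at its ends. The same holds for $G^{\mathsf T}$, with $a$ and $x$ exchanged.*

*Proof.* Take $G=PQ$, where $P$ and $Q$ are uniformly random of sizes $N\times r$ and $r\times n$, with $r=\lfloor N/10\rfloor$. Put $\sigma(x)=P^{\mathsf T}v(x)$. Then $s_x=\sigma(x)\cdot Q_x$, where $Q_x$ is column $x$ of $Q$.

Fix $P$, and fix a sequence $\sigma$ that is nonzero throughout an interval $I$. The bits $s_x$ on $I$ are then independent and uniform. Since the binary entropy of $1/10$ is less than $1/2$, they have at most $|I|/10$ steps with probability at most $2^{1-|I|/2}$.

We exclude three events.

(i) *A nonzero vector of weight at most $N/(100\Lambda)$ lies in $\ker P^{\mathsf T}$.* There are at most $2^{N/100}$ such vectors, so this has probability at most $2^{N/100-r}\le2^{-26}$.

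(ii) *Some $v$ satisfying the hypotheses has $\sigma(x)\neq0$ for all $x$.* The sequence $\sigma$ is determined by $\sigma(1)$ and the walls, giving at most $2^{r+N/100}$ choices. The range has length at least $N$, so the probability is at most $2^{r+N/100+1-N/2}$.

(iii) *Some $v$ has an interval $I$ on which $\sigma\ne0$, adjacent to a zero of $\sigma$, with $|I|>10(e_I+\Lambda h_I)$.* Here $h_I\ge1$. Given $I$, the side on which the zero lies, and $h_I=k$, the walls determine $\sigma$ on $I$. This gives at most $2^{\Lambda k}$ choices, each of probability at most $2^{1-5\Lambda k}$. There are at most $2^{\Lambda+2}$ choices of $I$ and side. Summing over $k$ bounds the probability by $2^{4-3\Lambda}$.

The same estimates apply with $P^{\mathsf T}$ and $Q$ exchanged. The six probabilities sum to less than one, so some $G$ avoids all six events.

By (ii), $\sigma(x_0)=0$ for some $x_0$. Set $v^*=v(x_0)$, so that $v^{*\mathsf T}G=0$. Since $|v(x)+v^*|\le h$, (i) shows that $\sigma(x)=0$ exactly when $v(x)=v^*$. Now (iii) gives (1). ∎

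Each wall is counted in at most one interval, so there are at most $h$ intervals. We will also use the following consequence of (1) and $\Lambda\ge8$:
$$
\text{if } e_I\le\frac{|I|}{20}+8+\ell_I\text{ for all }I,\quad\text{then}\quad\sum_I|I|\le20\Big(\sum_I\ell_I+2\Lambda h\Big).\tag{2}
$$

## 4 Pauli web: detectors and the logical $Y$ correlator

The two outcomes of a link in consecutive rounds form a *link detector*. The other webs we need extend across the patch.

Let $U$ be the product of the gates in steps 2–4. Conjugation by $U$ multiplies each of the following $X$ operators by $Z$ operators.

| $X$ on | acquires $Z$ on |
|---|---|
| wire $a$ of $A$ | each $B(a,x)$ with $G_{ax}=1$; all qubits of $A$ at position $\bar a$; data column $\lceil a/K\rceil$ |
| wire $x$ of $B$ | each $A(a,x)$ with $G_{ax}=1$ |
| data row $i$ | all qubits of $A$ at position $Ki$ |

Choose $c\in\mathbb F_2^N$, $y\in\mathbb F_2^n$ and $\rho\in\mathbb F_2^d$. After step 4, place $X$ on the wires of $A$ selected by $c$, the wires of $B$ selected by $y$, and the data rows selected by $\rho$. For each $a$ with $c_a=1$, also multiply by $Z$ on data column $\lceil a/K\rceil$.

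Pull this operator back through $U$. The $Z$ labels on the data cancel, and the exponents of $Z$ on the sheets become
$$
G_{ax}y_x+\sum_{i:\,Ki=x}\rho_i+\sum_{b:\,\bar b=x}c_b\quad\text{on }A(a,x),\qquad G_{ax}c_a\quad\text{on }B(a,x).\tag{3}
$$

**Lemma 5.** *Every triple satisfying*
$$
c^{\mathsf T}G=0,\qquad Gy=0,\qquad|c|\equiv|\rho|\pmod 2\tag{4}
$$
*defines a web. It is a detector if $|c|$ is even and a $Y$ correlator if $|c|$ is odd. Triples with $|c|$ odd exist.*

*Proof.* By (3) and (4), every wire carries an even number of $Z$ labels. Their product is therefore a product of links, whose values were recorded in the last round of step 1. The $X$ labels commute with the link measurements and end on $|+\rangle$ preparations.

Going forward in time, the labels on the sheets end in step 5. The label on the data is a product of $|\rho|$ logical $X$ operators and $|c|$ logical $Z$ operators. It is a stabiliser when these numbers are even, and $Y_L$ times a stabiliser when they are odd.

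If every $c$ with $c^{\mathsf T}G=0$ had even weight, then $\mathbf 1=G\beta$ for some $\beta$. The constant sequence $\beta$ would have no walls and readout $\mathbf 1$ under $G^{\mathsf T}$. Lemma 4 would then force $G\beta=0$, a contradiction. ∎

## 5 Fault distance

A column of $Z$ errors on the output flips $Y_L$ undetected, so the fault distance is at most $d$. For the converse, take $M\ge\Lambda$ and suppose that $t\le d-1$ faults flip the correlator and no detector. We derive a contradiction.

A *data fault* is one in step 6 or on an operation involving a data qubit. It belongs to one row and one column. All other faults are *sheet faults*, and $t_s$ denotes their number.

A sheet fault *touches* the sheet qubits in its operation. If the operation involves a helper, it touches both ends of that link. So it touches at most two qubits.

### 5.1 Each wall costs $M$ faults

No link detector is flipped, so each link has its outcome flipped in all rounds or in none. Let $v(a,x)$ be the $X$ error on $A(a,x)$ at the end of step 1, plus the number of flipped links on wire $a$ before position $x$, modulo 2. Define $u(a,x)$ in the same way along the wires of $B$. These errors flip a web by the inner product of $(v,u)$ with the exponents (3).

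Call a qubit *clean* if no fault in step 1 touches it. A *gap* is a maximal run of unclean qubits on a wire.

Adjacent clean qubits have the same value of $v$. Now take two clean qubits enclosing a gap, and suppose some round has no fault touching the gap. In that round the flips of the intervening links telescope to the sum of the $X$ errors on the two clean qubits, which is zero. So $v$ can change across a gap only if each of the $M$ rounds has a fault touching that gap.

Let $\hat v$ equal $v$ on clean qubits. On each gap, let it copy a neighbouring clean value, or be zero if there is none. Define $\hat u$ likewise. Each wall of $\hat v$ or $\hat u$ then has its own gap containing at least $M$ faults. Their numbers of walls, $h$ and $h'$, therefore satisfy
$$
\Lambda h\le t_s,\qquad\Lambda h'\le t_s.\tag{5}
$$

### 5.2 The flip of a web

Put $f(x)=\sum_a\hat v(a,x)$. By (3), the faults flip the web $(c,y,\rho)$ by $\zeta\cdot c+\eta\cdot y+\theta\cdot\rho$, where
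$$
\begin{aligned}
\eta_x&=\textstyle\sum_aG_{ax}\hat v(a,x)+\eta'_x,\\
\theta_i&=f(Ki)+\theta'_i,\\
\zeta_a&=\textstyle\sum_xG_{ax}\hat u(a,x)+f(\bar a)+\zeta'_a .
\end{aligned}\tag{6}
$$
The primed terms collect $v+\hat v$, $u+\hat u$, the $Z$ errors of step 1, and all later faults. They are local in the following sense.

- $\eta'_x=0$ unless a sheet fault touches position $x$. Each sheet fault touches at most two positions.
- $\theta'_i=0$ unless a sheet fault touches position $Ki$, or a data fault belongs to row $i$.
- Sheet faults contribute to $\zeta'_a$ only if they touch a qubit with first index $a$ or with position $\bar a$. Each affects at most three values of $a$.
- A data fault in column $j$ adds to $\zeta'$ the indicator of an interval within the block $\{a:\lceil a/K\rceil=j\}$. This follows from the gate order in step 4.

By (4), adding a fixed vector to every $\hat v(\cdot,x)$, or to every $\hat u(a,\cdot)$, changes the flip of no web. It also leaves the walls unchanged. We use this freedom several times.

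The detectors $(0,y,0)$ are not flipped, so $\eta^{\mathsf T}=\alpha^{\mathsf T}G$ for some $\alpha$. Add $\alpha$ to $\hat v$ to make $\eta=0$. The readout of $\hat v$ is now $\eta'$, which has at most $4t_s$ steps.

Together with (5), this verifies the hypotheses of Lemma 4. Add the resulting $v^*$ to $\hat v$, which keeps $\eta=0$. Then $\hat v(\cdot,x)=0$, and hence $f(x)=0$, outside a family of intervals $I$. By (1) and (5),
$$
\sum_I|I|\le50\,t_s.\tag{7}
$$

### 5.3 Some row is unaffected

Say that a fault *hits* row $i$ if it touches position $Ki$ or is a data fault in that row. Each fault hits at most one row. For each row that is hit, call one fault hitting it *principal*. Call the other $E$ faults *spare*. Since $t\le d-1$, at least $E+1$ rows are not hit.

A gap containing $g\ge M$ faults of step 1 spans at most $2g$ positions. At most $2g/K+1\le g/2$ of these faults are principal. Hence each wall of $\hat v$ accounts for at least $M/2$ spare faults, and $\Lambda h\le2E$.

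A principal sheet fault touches at most two positions, both within distance one of its multiple of $K$. So principal faults contribute at most $4(|I|/K+2)$ steps to an interval $I$. Spare faults contribute at most $4E$ steps in total. By (2),
$$
\sum_I|I|\le20(4E+4E)=160E.
$$
The intervals therefore contain at most $160E/K+h\le E$ multiples of $K$.

So some row $i$ is not hit and has $f(Ki)=0$, which gives $\theta_i=0$. The detectors with $c=0$, $y=0$ and $|\rho|=2$ make $\theta$ constant. Hence $\theta=0$.

### 5.4 Some wire is unaffected

The faults flip all correlators in Lemma 5 and none of the detectors. Since $\theta=0$, this says that $\zeta\cdot c=|c|\bmod 2$ whenever $c^{\mathsf T}G=0$. Thus $\zeta+\mathbf 1=G\beta$ for some $\beta$. Add $\beta$ to $\hat u$ to make $\zeta=\mathbf 1$. By (6), the readout of $\hat u$ is now
$$
s_a=1+f(\bar a)+\zeta'_a.\tag{8}
$$

Now call one data fault principal in each column that has any. Call the other $E'$ faults spare, so that $t_s\le E'$. At least $E'+1$ columns have no data fault, and their blocks contain at least $K(E'+1)$ wires.

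The term $f(\bar a)$ has at most $h\le t_s$ steps. Each sheet fault adds at most six steps to $\zeta'$, and each data fault at most two. So (8) has at most $7t\le N/10$ steps, and Lemma 4 applies to $\hat u$. It gives intervals $J$ outside which $s_a=0$.

Principal faults contribute at most $2(|J|/K+2)$ steps to $J$. All other contributions total at most $7E'$. By (2) and (5),
$$
\sum_J|J|\le20(7E'+2E')=180E'.
$$

We now discard three sets of wires:

- those in some interval $J$, at most $180E'$;
- those with $f(\bar a)\ne0$, at most $50E'$ by (7);
- those affected by a sheet fault through $\zeta'$, at most $3E'$.

Since $233E'<K(E'+1)$, some remaining wire $a$ lies in a column with no data fault. It has $s_a=f(\bar a)=\zeta'_a=0$, contradicting (8). This proves Theorem 1 for $M\ge\Lambda$.

### 5.5 Fewer rounds

Let $M<\Lambda$ and $k=\lceil\Lambda/M\rceil$. Take $t$ faults that flip the correlator and no detector. After each round of step 1, insert $k-1$ further rounds, and flip their outcomes where necessary to reproduce the record of the original round.

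Each fault makes its own round's record disagree with the subsequent state on at most two links. The longer circuit therefore has at most $2kt$ faults. They flip none of the detectors of section 4, and they flip the correlator. Since $kM\ge\Lambda$, we have $2kt\ge d$, so $t\ge dM/(4\Lambda)$. This completes the proof of Theorem 1. ∎

## 6 A threshold from surface code strips

A wire of length $\Theta(d)$ has no protection of its own against phase errors at constant noise. We therefore bundle the wires into surface code strips of width about $w$. In this section the data form an unrotated code, which is the half-cycle state of the rotated one [6,18].

### 6.1 The circuit and its webs

Take $K=1$, $N=d$ and $n=2d$. Cut $[N]$ into $N'=\lfloor d/w\rfloor\ge300$ intervals of lengths between $w$ and $2w$. Cut $[n]$ into these intervals and their images under $b\mapsto\bar b$.

Let $G'$ and $\Lambda$ come from Lemma 4 applied to $N'$. Put $G_{ax}=G'_{kl}$ when $a$ lies in the $k$th interval and $x$ in the $l$th.

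Each of $A$, $B$ and the data has qubits at the integer points $(a,x)$, and *rung* qubits at the points $(a+\frac12,x+\frac12)$ between them. The data occupy $1\le a,x\le N$, with row index $x$ and column index $a$. A check acts on the existing qubits at distance $\frac12$ from it.

- In $A$, the $Z$-checks sit at $(a,x+\frac12)$ and the $X$-checks at $(a+\frac12,x)$. Delete the rungs and $X$-checks for which $a+\frac12$ lies between two intervals.
- In $B$ and in the data, the $X$-checks sit at $(a,x+\frac12)$ and the $Z$-checks at $(a+\frac12,x)$. In $B$, delete the rungs and $X$-checks for which $x+\frac12$ lies between two intervals.

Each sheet splits into *strips* of wires. The operator $X$ along a wire commutes with all checks. The operator $Z$ on two cross-sections of one strip is a product of $Z$-checks.

Run the circuit of section 3 with two changes. In step 1, each round measures all checks of both sheets. In steps 2–4, the rungs are included in the same gate pattern, and a gate is skipped if one of its qubits is absent. The circuit is local, with a few dozen qubits per site, and has depth $O(M)$.

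The table in section 4 still holds. Since $G$ is constant on blocks, the labels (3) are unions of cross-sections. So the webs $(c,y,\rho)$ of Lemma 5 still exist, with $Z$-checks in place of links.

Under $U$, each $X$-check acquires only $Z$-checks.

- An $X$-check of $A$ acquires the coincident $Z$-check of $B$ if the corresponding entry of $G$ is 1. It also acquires the coincident $Z$-check of the data if $x\le N$, or the mirror-image $Z$-check of $A$ if $x>N$.
- An $X$-check of $B$ acquires the coincident $Z$-check of $A$ if the corresponding entry of $G$ is 1.
- An $X$-check of the data acquires the coincident $Z$-check of $A$.

This gives two kinds of *local detector*. The first kind compares consecutive outcomes of a sheet check, or compares the first outcome of an $X$-check with its initial value. The second kind carries an $X$-check through $U$ together with the $Z$-checks it acquires. Each local detector is sensitive to a bounded number of locations, and each location affects a bounded number of them.

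The $X$-checks between two adjacent wires of a strip multiply to $X$ on those two wires. So the web that selects just these two wires is a sum of local detectors. It uses the same $Z$-check outcomes because the $Z$-checks are independent. The same holds for two adjacent data rows.

We decode with the local detectors and the detectors of Lemma 5.

**Lemma 6.** *There is a constant $\varepsilon>0$ such that the following holds for any $t$ faults that flip no local detector.*

*(a) If $t<\varepsilon\min(w,M)$, they flip no web $(c,y,\rho)$.*

*(b) If they flip the correlator and no detector, then $t\ge\varepsilon d/(1+w\Lambda/M)$.*

*Proof.* A fault spreads only a bounded distance before its round ends, and errors on the sheet qubits do not spread in later rounds. Let it touch all cross-sections of its strip within that distance plus one.

Repeat section 5.1 with strips in place of wires. The error on a qubit is replaced by the parity of the $X$ errors on a cross-section. A link is replaced by the product of the $Z$-checks between consecutive cross-sections. We obtain $\hat v$ and $\hat u$, indexed by strips, with at most $t/M$ walls. Equation (6) holds with its sums taken over strips. Its primed terms have total weight at most $Ct$ for a constant $C$.

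(a) If $t<M$ there are no walls, so $\hat v$ and $\hat u$ contribute to no web. The webs that are sums of local detectors then make $\zeta'$ and $\eta'$ constant on each strip, and $\theta'$ constant on all rows. If $Ct<w$, all three vanish.

(b) Pick one index $a$ from each of the $N'$ intervals, choosing it so that $\eta'_a=\eta'_{\bar a}=\theta'_a=\zeta'_a=0$ whenever possible. This is impossible for at most $Ct/w$ intervals.

Keep only the webs supported on the chosen wires $a$, positions $a$ and $\bar a$, and rows $a$. Their flips have exactly the form (6), with $K=1$ and matrix $G'$. The primed terms now have weight $O(t/w)$, and there are at most $t/M$ walls.

Put $\tau=t/w+\Lambda t/M$, and suppose $\tau/N'$ is below a small enough constant. We argue as in section 5.

As in section 5.2, Lemma 4 lets us take $f=0$ at all but $O(\tau)$ positions. So some $\theta_i$ vanishes, and hence $\theta=0$.

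As in section 5.4, the readout of $\hat u$ can then be taken to be (8). It has $O(\tau)$ steps, so by Lemma 4 it vanishes at all but $O(\tau)$ indices. But (8) equals 1 at all but $O(\tau)$ indices. This is a contradiction, so $\tau=\Omega(N')$, which is (b). ∎

### 6.2 Proof of Theorem 2

We use the cluster counting method of Kovalev and Pryadko [19] and Gottesman [20].

Join two locations if some local detector is sensitive to both. This graph has bounded degree $\Delta$ and $V=O(d^2M)$ vertices. Take $M=w\Lambda$ or $M=w$. Choose $w=\Theta(\log d)$ large enough that $2^{\varepsilon w}\ge V+1$. Let $d_f$ be the bound in Lemma 6(b), which is $\Omega(d)$ or $\Omega(d/\log d)$ respectively.

Let $F$ be the actual faults. The decoder returns a smallest fault set $F'$ with the same detector values. If it fails, the product $FF'$ flips the correlator and no detector.

Each connected component of the support of $FF'$ flips no local detector. By Lemma 6(a), components smaller than $\varepsilon w$ flip nothing. Let $L$ be the union of the other components. The restriction of $FF'$ to $L$ flips the correlator and no detector, so $|L|\ge d_f$.

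Replacing $F'$ by $F$ on $L$ preserves all detector values. By minimality of $F'$, the set $F$ therefore occupies at least half of $L$.

A possible $L$ of size $m$ has at most $m/(\varepsilon w)$ components. It is specified by three pieces of data:

- one root in each component, with at most $(V+1)^{m/(\varepsilon w)}\le2^m$ choices;
- the component sizes, with at most $2^m$ choices;
- walks around spanning trees of the components, with at most $\Delta^{2m}$ choices.

At least half of a given $L$ is faulty with probability at most $2^mp^{m/2}$. With $p_0=(16\Delta^2)^{-2}$ and $p<p_0$, we obtain
$$
\Pr[\text{failure}]\le\sum_{m\ge d_f}\big(8\Delta^2\sqrt p\,\big)^m\le(p/p_0)^{d_f/2}.
$$
The two choices of $M$ give the two statements of Theorem 2. ∎

## 7 Local detectors need linear depth

We now prove Theorem 3. The proof combines the cleaning argument of Bravyi and Terhal [21] with the Levin–Wen three-string test for a fermion [22]. A lower bound on the number of rounds for a different task, syndrome extraction with local checks, appears in [23].

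Let $\mathcal D$ be the group of detectors used, and let $O$ be the correlator. Distances between sites are in the maximum norm.

### 7.1 Heights

Extend the checkerboard of faces beyond the patch. The $X$-faces that protrude above the top row are not stabilisers, and they multiply to $X$ on that row. The same is true at the bottom.

The $X$ part of the final data label of a web is therefore a product of $X$-faces. Its exponents $\chi$ are unique if we set $\chi=0$ on the top protruding faces. On the bottom protruding faces, $\chi=0$ for a detector and $\chi=1$ for a correlator.

The $X$ label of a qubit is the sum of $\chi$ over its two $X$-faces. So $\chi$ is constant on the $X$-faces that meet a side-connected set of unlabelled qubits.

Define $\psi$ on the $Z$-faces in the same way, with left and right in place of top and bottom. We call $\chi$ and $\psi$ the *heights* of the web.

For a data site $o$, let $V_o$ be the square of sites within distance $10R$ of $o$.

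**Lemma 7.** *If $\delta\in\mathcal D$ vanishes above $V_o$, then $\chi_\delta=0$ or $\psi_\delta=0$ on the faces at $o$.*

*Proof.* If $V_o$ meets the top or bottom row, then $\chi_\delta=0$ at $o$. If it meets the left or right column, then $\psi_\delta=0$ at $o$.

Otherwise $V_o$ lies inside the patch, and $R<d$. Suppose both heights equal 1 on $V_o$. The complement of an $R\times R$ box in the patch is side-connected and meets the top row and the left column. So the heights of a generator of $\mathcal D$ vanish on every face that meets a qubit outside its box.

Divide the plane into three sectors about $o$: the lower left quadrant (1), the lower right quadrant (2), and the upper half-plane (3). Write $\delta$ as a sum of generators, and assign each to a sector that meets its box. This gives $\delta=\delta_1+\delta_2+\delta_3$. The labels and heights of $\delta_k$ vanish farther than $R$ from sector $k$.

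Let $W$ be the square of radius $5R$ about $o$. Let $\omega\in\mathbb F_2$ record whether the labels of $\delta_1$ and $\delta_2$, restricted to $W$, anticommute. We compute its final value in two ways.

First follow the circuit. Initially $\omega=0$. Preparations, measurements, and gates wholly inside or outside $W$ preserve it. A gate that crosses the boundary of $W$ is far from at least one sector, and $\delta$ vanishes there. So one of $\delta_1$, $\delta_2$ and $\delta_1+\delta_2$ vanishes on the qubits of that gate. These qubits contribute nothing to $\omega$, before or after the gate. Hence $\omega=0$ at the end, when only data labels remain.

Next use the heights. The faces that straddle the boundary of $W$ form a ring, alternating between $X$ and $Z$. For an $X$-face $\pi$ in this ring, let $\pi^\pm$ be its two neighbours in the ring. The $Z$ labels of a web on $\pi\cap W$ sum to $\psi(\pi^-)+\psi(\pi^+)$. On an $X$-face wholly inside $W$ they sum to zero. Therefore
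$$
\omega=\sum_{\pi}\Big[\chi_1(\pi)\big(\psi_2(\pi^-)+\psi_2(\pi^+)\big)+\chi_2(\pi)\big(\psi_1(\pi^-)+\psi_1(\pi^+)\big)\Big].
$$

Along the left, right and top sides of $W$, the heights of $\delta_1$ or of $\delta_2$ vanish, so the summand is zero.

Along the bottom side the heights of $\delta_3$ vanish, so $\chi_1+\chi_2=\psi_1+\psi_2=1$. The summand there is $\psi_1(\pi^-)+\psi_1(\pi^+)$, and the sum telescopes. At the left end $\psi_2=0$, so $\psi_1=1$. At the right end $\psi_1=0$. Hence $\omega=1$, a contradiction. ∎

### 7.2 Proof of Theorem 3

The detectors that vanish above $V_o$ form a group. By Lemma 7, either all of them have $\chi=0$ at $o$, or all of them have $\psi=0$ at $o$. Otherwise the sum of two of them would violate the lemma. Call $o$ *$X$-rigid* in the first case and *$Z$-rigid* in the second.

The Hex theorem [24] says that in any two-colouring of a square board, the first colour joins top to bottom or the second joins left to right. Consecutive sites of the path share a side or a corner. By symmetry, we may assume that a path of $X$-rigid sites joins the top row to the bottom row.

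Suppose the fault distance exceeds $q(T+1)(20R+2)^2$. Consider any square of side $20R+2$. Every Pauli error above it that commutes with $\mathcal D$ also commutes with $O$. By linear duality, some $\delta\in\mathcal D$ agrees with $O$ above that square.

For a site $o$ on the path, choose $\delta\in\mathcal D$ that agrees with $O$ above $V_o$. Let $\kappa(o)$ be the height $\chi$ of $O+\delta$ at $o$. Rigidity makes $\kappa(o)$ independent of the choice of $\delta$.

For consecutive sites $o,o'$, one $\delta$ serves for both $V_o$ and $V_{o'}$, so $\kappa(o)=\kappa(o')$. But $O+\delta$ is a correlator, so $\kappa=0$ in the top row and $\kappa=1$ in the bottom row. This contradiction proves Theorem 3. ∎

## 8 Discussion

The long-range gates of fold-transversal $|Y\rangle$ initialisation can be replaced by nearest-neighbour gates at a cost of $O(\log d)$ in depth, with full fault distance. A threshold with error $e^{-\Omega(d)}$ costs one further logarithm. Theorem 3 shows that the non-locality does not disappear. It moves from the gates into the detectors, where it is handled classically.

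These results are asymptotic, and they do not compete with [8] at practical distances. The unoptimised constant $K$ in Theorem 1 puts about $10^6$ ancillas on each site. Spreading the qubits of each site over an ordinary square lattice with SWAP gates costs further constant factors in depth and fault distance. The matrix $G$ is chosen at random, and we do not know an efficient implementation of the minimum-weight decoder in Theorem 2.

It remains open whether linear fault distance is possible in constant depth, and whether an explicit $G$ admits efficient decoding.
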